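\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\sta}{{\mathsf{start}}}
\newcommand{\ret}{{\mathsf{return}}}
\newcommand{\sto}{{\mathsf{stop}}}

\begin{document}

\title{Regularity functions of initial ideals\\ of powers of homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homogeneous ideal $I$ in a polynomial ring, the regularity of $I^n$ is linear in $n$ for $n \gg 0$. Herzog, Hoa and Trung asked how much of this remains true for the initial ideals $\ini(I^n)$. It was shown recently that $\reg \ini(I^n)/n$ may tend to infinity. It remained open whether this ratio can be bounded along one sequence of exponents and unbounded along another.

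We show that this happens over every field, and that the function $\reg \ini(I^n)$ can be prescribed up to a linear term. Let $\phi(n)$ be a positive numerical function which is computed by a counter machine with polynomially bounded counters, for instance a quasi-polynomial with positive integer values. Then there are a homogeneous ideal $I$ and an integer $r$ such that, for the lexicographic order,
$$\reg \ini(I^n) = rn + \phi(n) \quad \text{for all } n \ge 1.$$
The same formula gives the largest degree in the reduced Gr\"obner basis of $I^n$. It follows that the ratio $\reg \ini(I^n)/n$ can be bounded without being convergent, that its limit points can fill a half-line, and that no algorithm decides whether it is bounded.
\end{abstract}

\subjclass[2020]{13P10, 13D45, 13A30}
\keywords{initial ideal, Gr\"obner basis, powers of an ideal, Castelnuovo-Mumford regularity, depth, asymptotic behavior, counter machine}
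\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

Let $R$ be a polynomial ring in finitely many variables over a field $k$, equipped with a term order. For a homogeneous ideal $I$ of $R$ we write $\ini(I)$ for the initial ideal, $\reg I$ for the Castelnuovo-Mumford regularity, and $d(I)$ for the largest degree of a minimal generator. Thus $d(\ini(I))$ is the largest degree in the reduced Gr\"obner basis of $I$, and it is at most $\reg \ini(I)$.

Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Ko} proved that $\reg I^n$ is a linear function for $n \gg 0$. The proofs rest on the finite generation of the Rees algebra. The ideals $\ini(I^n)$ also form a graded family, but the algebra $\bigoplus_{n \ge 0}\ini(I^n)$ need not be finitely generated, and little is known about them in general. The subject of this paper is the function $\reg \ini(I^n)$, $n \ge 1$.

Herzog, Hoa and Trung \cite{HHT} considered three regularity functions for which the methods of \cite{CHT, Ko} fail. They are attached to the tangent cones of the powers of an ideal in a local ring (Question 1 of \cite{HHT}), to symbolic powers (Question 2), and to initial ideals of powers (Question 3). In each case they asked whether the regularity divided by $n$ converges, or is at least bounded, and they obtained positive results under additional hypotheses.

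Negative answers are recent. H\`a and Trung \cite{HaT} showed that the regularity of symbolic powers can grow quadratically. One of their examples had been proposed by H\`a, Nguyen and Nguyen \cite{HNN}. Hoang and Tam \cite{HoT} studied the same example in positive characteristic $p \neq 3$. For Questions 1 and 2 they found that the ratio is bounded along the powers of $p$ and tends to infinity along a second sequence. For Question 3 they constructed an ideal for which $\reg \ini(I^n)/n$ tends to infinity along the full sequence \cite[Theorem 1.5]{HoT}. They left open whether the oscillation found for the first two questions also occurs for the third \cite[\textsection 1]{HoT}. We know of no earlier example in which $\reg \ini(I^n)/n$ has two different limit points.

We solve this problem by showing that the function $\reg \ini(I^n)$ can be prescribed. Call a positive numerical function $\phi(n)$ {\em admissible} if a counter machine computes it while keeping all counters below a polynomial in $n$. The precise definition is given in Section 2. Every quasi-polynomial with positive integer values is admissible, and so is any function defined from such functions by cases such as ``$n$ is prime'' or ``$n$ is a power of $p$''.
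\medskip

\noindent {\bf Theorem \ref{main}.}
{\em Let $\phi(n)$ be an admissible function and $k$ a field. There exist a polynomial ring $R$ over $k$, an integer $r$ and a homogeneous ideal $I \subset R$, generated in degrees $r$ and $r+1$ and with $\dim R/I = 2$, such that for the lexicographic order and all $n \ge 1$, \par
{\rm (i)} $\reg \ini(I^n) = d(\ini(I^n)) = rn + \phi(n)$, \par
{\rm (ii)} $\depth R/\ini(I^n) = 1$ if $\phi(n) = 1$, and $\depth R/\ini(I^n) = 0$ otherwise.}
\medskip

The polynomial bound cannot be removed, because $\reg \ini(I^n)$ is always bounded by a polynomial in $n$ (Remark \ref{bound}). Suitable choices of $\phi(n)$ give the following patterns.
\medskip

\noindent {\bf Corollary \ref{patterns}.}
{\em Over every field, each of the following occurs for the sequence $\reg \ini(I^n)/n$ of some homogeneous ideal $I$: \par
{\rm (i)} it is bounded on the odd exponents and tends to infinity on the even ones; \par
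{\rm (ii)} it is bounded and does not converge; \par
{\rm (iii)} its set of limit points is an interval $[r,\infty]$; \par
{\rm (iv)} it converges to an irrational number.}
\medskip

We can also match the two sequences of exponents found by Hoang and Tam, so that the three functions of Herzog, Hoa and Trung oscillate together (Corollary \ref{simultaneous}). Another consequence is that it is undecidable whether $\reg \ini(I^n)$ is bounded by a linear function (Corollary \ref{undecidable}).

The proof has two parts. First, we construct ideals whose $n$-th power has only one non-trivial component with respect to a suitable grading. This component is a module over a polynomial ring $k[a,b]$, and we have considerable freedom in choosing it (Proposition \ref{powers}). The quadratic growth in \cite{HaT} for the example of \cite{HNN} also comes from a single component over $k[a,b]$. Second, we choose the component so that it records the steps of a counter machine. The encoding of such steps by binomials goes back to Mayr and Meyer \cite{MM}. The difficulty is that a binomial, together with all its multiples, cannot test whether a counter is zero. In our construction the term order performs this test. A third term is added to the binomial, and this term is the leading term exactly when the counter is positive.

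Our ideals are not radical, and we use the lexicographic order in fixed coordinates. We do not know whether Theorem \ref{main} holds for prime ideals (Question \ref{prime}).

The paper has four sections. Section 1 treats ideals with one non-trivial component and their powers. Section 2 puts the computation of an admissible function into the form we need. Section 3 attaches an ideal to a machine and determines the initial ideals of its powers. Section 4 contains the proof of Theorem \ref{main} and its consequences. For basic facts on initial ideals and regularity, see \cite{Ei}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ideals with one non-trivial component}

Let $B = k[a,b]$ and $R = B[X]$, where $X$ is a finite non-empty set of variables. All variables of $R$ have degree one. Besides the degree we use the {\em weight}, which is the degree in the variables $X$ alone. Subscripts on rings, ideals and modules refer to the weight. Thus $R_m$ is the free $B$-module whose basis consists of the monomials of degree $m$ in $X$. We call these the {\em $X$-monomials} of weight $m$. A polynomial is {\em bihomogeneous} if it is homogeneous for both degree and weight.

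We give $R$ a lexicographic order in which $a$ and $b$ are the two smallest variables.

Let $m \ge 1$, and let $V \subseteq R_m$ be a $B$-submodule generated by bihomogeneous polynomials. Then $V \oplus R_{>m}$ is a homogeneous ideal of $R$. For an $X$-monomial $\mu$ of weight $m$ we define the {\em coefficient ideal}
$$\cc_\mu(V) := \Big\{g \in B \ \Big|\ g\mu \in V + \sum_{\nu < \mu}B\nu\Big\},$$
where $\nu$ runs through the $X$-monomials of weight $m$. It is a homogeneous ideal of $B$.

\begin{lem} \label{layer}
Let $Q = V \oplus R_{>m}$ and $\cc_\mu = \cc_\mu(V)$. Then \par
{\rm (i)} $\ini(Q) = \bigoplus_\mu \ini(\cc_\mu)\mu \oplus R_{>m}$, \par
{\rm (ii)} $\reg R/\ini(Q)$ is the maximum of $m-1$ and the numbers $m + \reg B/\ini(\cc_\mu)$ with $\cc_\mu \neq B$, \par
{\rm (iii)} $\depth R/\ini(Q)$ is the minimum of $2$ and the numbers $\depth B/\ini(\cc_\mu)$ with $\cc_\mu \neq B$.
\end{lem}

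\begin{proof}
Since $Q$ is graded by weight, $\ini(Q)$ is spanned by the leading terms of elements of a single weight. Let $f = \sum g_\nu\nu$ be a non-zero element of $V$, with $g_\nu \in B$, and let $\mu$ be the largest $X$-monomial with $g_\mu \neq 0$. Then $g_\mu \in \cc_\mu$, and the leading term of $f$ is $\ini(g_\mu)\mu$. Every non-zero element of $\cc_\mu$ arises in this way. This proves (i).

By (i), we have an isomorphism of graded $B$-modules
$$R/\ini(Q) \cong R_{<m} \oplus \bigoplus_\mu \big(B/\ini(\cc_\mu)\big)(-m).$$
The variables $X$ act nilpotently on $R/\ini(Q)$. Hence its local cohomology with support in the maximal homogeneous ideal of $R$ is the local cohomology with support in $(a,b)$. So regularity and depth can be computed over $B$, one summand at a time. Since $R_{<m}$ is free with basis elements in degrees $0,\ldots,m-1$, we obtain (ii) and (iii).
\end{proof}

We shall use two rules for computing coefficient ideals.

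\begin{lem} \label{rules}
{\rm (i)} If $V$ is generated by polynomials in $k[X]$, then every $\cc_\mu(V)$ is $0$ or $B$. \par
{\rm (ii)} Suppose that $V = V' \oplus V''$, where no $X$-monomial occurs both in an element of $V'$ and in an element of $V''$. If $\mu$ occurs in no element of $V''$, then $\cc_\mu(V) = \cc_\mu(V')$.
\end{lem}

\begin{proof}
In (i), Gaussian elimination over $k$ gives generators of $V$ in $k[X]$ with distinct leading monomials. Then $\cc_\mu(V) = B$ if $\mu$ is one of these monomials, and $\cc_\mu(V) = 0$ otherwise. In (ii), an element of $V$ involves only $X$-monomials $\le \mu$ if and only if both of its components do.
\end{proof}

The next result produces ideals all of whose powers have the form considered in Lemma~\ref{layer}.

\begin{prop} \label{powers}
Let $J \subset R$ be an ideal generated by $X$-monomials of weight $2$, and let $A = R/J$. Let $U \subseteq A$ be a $B$-subalgebra generated by linear forms in $X$. Let $M \subseteq A$ be a $U$-submodule generated by bihomogeneous elements of weight at most $2$. Assume that $M^2 = 0$ and that, for some integer $s \ge 1$,
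\begin{equation} \label{finite}
U_1A_t = A_{t+1} \quad \text{for all } t \ge s.
\end{equation}
Denote by $V_m$ the preimage of $U_m + M_m$ in $R_m$. Let $r \ge s+2$ and $I = V_r \oplus R_{>r}$. Then
$$I^n = V_{rn} \oplus R_{>rn} \quad \text{for all } n \ge 1.$$
\end{prop}

\begin{proof}
Let $t \ge s$. The module $V_rR_t$ contains $J_rR_t = J_{r+t}$, and by \eqref{finite} its image in $A$ contains $U_rA_t = A_{r+t}$. Hence $V_rR_t = R_{r+t}$. By induction,
\begin{equation} \label{full}
V_r^{n-1}R_t = R_{r(n-1)+t} \quad \text{for all } n \ge 1 \text{ and } t \ge s.
\end{equation}

The ideal $I^n$ is zero in weights less than $rn$. Applying \eqref{full} with $t = r+1$, we see that it contains $R_{rn+1}$, hence $R_{>rn}$. Its component of weight $rn$ is $V_r^n$. Applying \eqref{full} with $t = r-2$ gives
$$V_r^n \supseteq J_rV_r^{n-1} = J_2R_{r-2}V_r^{n-1} = J_2R_{rn-2} = J_{rn}.$$
Since $M^2 = 0$ and $M$ is generated in weights at most $r$, the image of $V_r^n$ in $A$ is
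$$(U_r+M_r)^n = U_{rn} + U_{r(n-1)}M_r = U_{rn} + M_{rn}.$$
Therefore $V_r^n = V_{rn}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Admissible functions}

A {\em counter machine} \cite{Mi} has finitely many counters, each holding a non-negative integer, and finitely many states. Some states are halting states. Each of the others carries one instruction, which is of one of two kinds:
\begin{itemize}
\item add one to a given counter and pass to a given state;
\item test a given counter, subtract one from it if it is positive, and pass to one of two given states according to the outcome of the test.
\end{itemize}

A function $\phi$ from the positive integers to the positive integers is {\em admissible} if there are a counter machine and a polynomial $g$ with the following property. For every $n \ge 1$, the machine started with $n$ in its first counter and zero in the others halts with $\phi(n)$ in the first counter, and no counter exceeds $g(n)$ during the computation.

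\begin{ex} \label{examples}
Counter machines can copy, compare, add, subtract and multiply numbers and divide with remainder, using counters which are polynomially bounded in the operands. Hence $\phi$ is admissible if it is computed by a program which uses these operations, branches and loops on finitely many integer variables bounded by a polynomial in $n$. In particular, the following functions are admissible.
\begin{enumerate}
\item Every positive integer-valued function which agrees with a quasi-polynomial for $n \gg 0$. The finitely many exceptional values are listed in the program.
\item The function $\lfloor \sqrt 2\, n \rfloor$, which is the largest integer whose square is at most $2n^2$.
\item For a fixed prime $p$, the function which is $1$ if $n$ is a power of $p$ and $n^2$ otherwise.
\item The function which is $1$ if $n$ is prime and $2$ otherwise.
\end{enumerate}
\end{ex}

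To translate a computation into monomials of fixed degree, we need machines which preserve the sum of their counters. A {\em token machine} has boxes $1,\ldots,s$ and a finite set $\Sigma$ of states. There are exactly two halting states, called $\ret$ and $\sto$. One of the non-halting states is called $\sta$. Every non-halting state $q$ carries an instruction $(j(q),l(q),q^+,q^-)$, to be read as follows:
\begin{quote}
If box $j(q)$ is not empty, move one token from it to box $l(q)$ and pass to $q^+$. Otherwise pass to $q^-$.
\end{quote}
The case $l(q) = j(q)$ is allowed and gives a test which moves nothing.

A {\em distribution} of $D$ tokens is a vector $c \in \NN^s$ whose coordinates have sum $D$. Distributions are ordered lexicographically. A {\em configuration} is a pair $(q,c)$ of a state and a distribution. If $q$ is not a halting state, the instruction of $q$ leads in one {\em step} from $(q,c)$ to a unique configuration with the same number of tokens. Repeating steps gives the {\em run} from $(q,c)$, which may be infinite.

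\begin{prop} \label{machine}
Let $\phi$ be an admissible function. There is an integer $s$ such that for every $r \ge s+2$ there exists a token machine with $s$ boxes which has the following property. For every $n \ge 1$ there are distributions
$$c_0 < c_1 < \cdots < c_{\phi(n)-1}$$
of $rn-1$ tokens such that, for an arbitrary distribution $c$ of $rn-1$ tokens, the run from $(\sta,c)$ \par
{\rm (i)} ends at $(\ret,c_{i+1})$ if $c = c_i$ with $i < \phi(n)-1$, \par
{\rm (ii)} ends in the state $\sto$ in all other cases.
\end{prop}

\begin{proof}
Fix a counter machine for $\phi$, and choose $e$ such that its counters stay below $(n+1)^e$ on input $n$, for all $n \ge 1$. In particular, $\phi(n) < (n+1)^e$.

We first reduce the size of the counters. An integer below $(n+1)^e$ can be stored in $e$ counters, which hold its digits in base $n+1$. Suppose that one more counter holds $n$. We can compare two counters by moving them simultaneously, one unit at a time, into two auxiliary counters and then moving them back. Copying is done in a similar way. So we can carry and borrow, and therefore increase, decrease, test and compare integers stored in base $n+1$, while no counter exceeds $n$.

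It follows that there is a counter machine $\mathcal C$, with $s'$ counters say, which behaves as follows. Start it with arbitrary numbers $d_1,\ldots,d_e$ in its first $e$ counters, an integer $n \ge 1$ in counter $e+1$, and zero in the other counters. If $d_j > n$ for some $j$, it rejects. Otherwise let $i$ be the integer with digits $d_1,\ldots,d_e$ in base $n+1$, where $d_1$ is the most significant digit. The machine computes $\phi(n)$ in base $n+1$ and rejects if $i \ge \phi(n)-1$. If $i < \phi(n)-1$, it replaces $d_1,\ldots,d_e$ by the digits of $i+1$, keeps $n$ in counter $e+1$, clears the other counters and accepts. Thus $\mathcal C$ halts on all such inputs. If $d_1,\ldots,d_e \le n$, then no counter ever exceeds $n$.

The boxes $1,\ldots,s'$ of the token machine are the counters of $\mathcal C$. We add a box called the {\em reservoir}. The boxes $1,\ldots,e+1$ and the reservoir are the {\em main boxes}, and we add one {\em shadow box} for each of them. This gives $s = s'+e+3$ boxes, a number which does not depend on $r$.

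Let $r \ge s+2$, so that $rn-1 \ge s'n$. For $0 \le i < (n+1)^e$, let $c_i$ be the distribution of $rn-1$ tokens which has the digits of $i$ in the boxes $1,\ldots,e$, has $n$ tokens in box $e+1$, and has all remaining tokens in the reservoir. Then $c_0 < c_1 < \cdots$.

From the state $\sta$ the token machine works in three stages.
\smallskip

{\bf Stage 1.} It passes to $\sto$ unless all tokens lie in the main boxes.
\smallskip

{\bf Stage 2.} It works in rounds of $r$ moves. The first move of a round takes a token from box $e+1$ to its shadow. Each of the other $r-1$ moves takes a token from the first non-empty one of the remaining main boxes to its shadow. The rounds continue until a move cannot be made. If this happens at the last move of a round and box $e+1$ is then empty, the machine returns all tokens from the shadows to the main boxes and continues. Otherwise it passes to $\sto$.

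If box $e+1$ holds $n'$ tokens, this stage is passed exactly when the total number of tokens is $rn'-1$, that is, when $n' = n$.
\smallskip

{\bf Stage 3.} It runs $\mathcal C$. To add one to a counter it takes a token from the reservoir, and to subtract one it puts a token into the reservoir. It passes to $\sto$ if a token is requested from the empty reservoir or if $\mathcal C$ rejects. It passes to $\ret$ if $\mathcal C$ accepts.
\smallskip

All three stages terminate. Suppose that a distribution $c$ reaches Stage 3. If one of the boxes $1,\ldots,e$ holds more than $n$ tokens, the run ends in $\sto$. Otherwise $c = c_i$ for some $i < (n+1)^e$. In this case the counters of $\mathcal C$ never hold more than $s'n$ tokens in total, so the reservoir suffices. The run then ends at $(\ret,c_{i+1})$ if $i < \phi(n)-1$, and in $\sto$ if not. Since every $c_i$ reaches Stage 3, this proves (i) and (ii).
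\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The ideal of a token machine}

Fix an admissible function $\phi$, and take $s$, $r \ge s+2$ and a token machine as in Proposition~\ref{machine}. Let $\Sigma'$ be the set of its non-halting states. The set $X$ consists of the variables
$$y_1,\ldots,y_s, \qquad w_q \ (q \in \Sigma), \qquad z_q \ (q \in \Sigma'), \qquad x_1,\ldots,x_s.$$
We call the $w_q$ and the $z_q$ {\em markers}. We use a lexicographic order on $R = B[X]$ with
$$y_i > w_q > z_{q'} > x_1 > \cdots > x_s > a > b$$
for all $i,q,q'$, in which $w_\ret$ is the smallest of the variables $w_q$.

Let $J$ be the ideal generated by the following monomials:
\begin{itemize}
\item $x_iy_i$ for all $i$;
\item all products of two markers, squares included;
\item $w_qy_i$ for all $q \in \Sigma$ and all $i$;
\item $z_qx_{j(q)}$, and $z_qy_i$ with $i \neq j(q)$, for all $q \in \Sigma'$.
\end{itemize}
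We identify $A = R/J$ with the free $B$-module on the $X$-monomials outside $J$. Put $u_i = x_i+y_i$ and $U = B[u_1,\ldots,u_s] \subseteq A$. For $c \in \NN^s$ we have, in $A$,
\begin{equation} \label{action}
u^cw_q = x^cw_q \qquad \text{and} \qquad u^cz_q = y_{j(q)}^{c_{j(q)}}\prod_{i \neq j(q)}x_i^{c_i}\cdot z_q.
\end{equation}
In \eqref{action} only, $c_i$ denotes the $i$-th coordinate of $c$. The monomials in \eqref{action} are pairwise distinct, and they are all the $X$-monomials outside $J$ which contain a marker.

Let $M \subseteq A$ be the $U$-submodule generated by
\begin{align*}
& w_qx_{j(q)} - w_{q^+}x_{l(q)} \qquad (q \in \Sigma'),\\
& w_q - w_{q^-} + z_q \qquad (q \in \Sigma'),\\
& w_\sto,\\
& a\,w_\ret - b\,w_\sta.
\end{align*}

\begin{lem} \label{hypotheses}
The data $J$, $U$, $M$ and $s$ satisfy the assumptions of Proposition \ref{powers}.
\end{lem}

\begin{proof}
The generators of $M$ are bihomogeneous of weight at most $2$. All their terms contain a marker, so $M^2 = 0$. To prove \eqref{finite}, let $\mu \notin J$ be an $X$-monomial of weight $t+1 \ge s+1$. If $\mu$ contains a marker, then $\mu \in U_1A_t$ by \eqref{action}. Otherwise $\mu$ involves at most one of $x_i,y_i$ for each $i$. So it is divisible by some $x_i^2$ or $y_i^2$. In $A$ we have $x_i^2 = u_ix_i$ and $y_i^2 = u_iy_i$, hence $\mu \in U_1A_t$.
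\end{proof}

Let $V_m$ be the preimage of $U_m + M_m$ in $R_m$, as in Proposition \ref{powers}. The next result is the main step of the paper.

\begin{prop} \label{coefficients}
Let $n \ge 1$, and let $c_0,\ldots,c_{\phi(n)-1}$ be the distributions given by Proposition \ref{machine}. Put $\mu_i = w_\ret\, x^{c_i}$. The coefficient ideals $\cc_\mu = \cc_\mu(V_{rn})$ are as follows: \par
{\rm (i)} $\cc_{\mu_0} = (a^{\phi(n)})$, \par
{\rm (ii)} $\cc_{\mu_i} = (a^{\phi(n)-i},b)$ for $0 < i < \phi(n)$, \par
{\rm (iii)} $\cc_\mu$ is one of $0$, $(a)$, $B$ for every other $X$-monomial $\mu$ of weight $rn$.
\end{prop}

\begin{proof}
We have $V_{rn} = J_{rn} \oplus U_{rn} \oplus M_{rn}$. The three summands are supported on disjoint sets of $X$-monomials: those in $J$, those outside $J$ without a marker, and those outside $J$ with a marker. The first two summands are generated by polynomials in $k[X]$. By Lemma \ref{rules}, we have $\cc_\mu \in \{0,B\}$ for $\mu$ in the first two sets, and $\cc_\mu = \cc_\mu(M_{rn})$ for $\mu$ in the third.

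From now on $c$ denotes a distribution of $rn-1$ tokens. We identify the configuration $(q,c)$ with the monomial $w_qx^c$. We call $u^cz_q$ an {\em upper tag} if box $j(q)$ is not empty in $c$, and a {\em lower tag} if it is empty. The third set consists of the upper tags, the configurations and the lower tags. By \eqref{action}, an upper tag contains a variable $y_i$, whereas configurations and lower tags do not. Since $w_q > z_{q'}$ for all $q,q'$, we have
\begin{equation} \label{order}
\text{upper tags} \ > \ \text{configurations} \ > \ \text{lower tags}.
\end{equation}

Multiplying the generators of $M$ by monomials in $u_1,\ldots,u_s$, we see that $M_{rn}$ is spanned over $B$ by the following elements:
\begin{enumerate}
\item[(a)] $P - P'$, where $P \to P'$ is a step in which the tested box is not empty;
\item[(b)] $P - P' + u^cz_q$, where $P = (q,c) \to P'$ is a step in which the tested box is empty;
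\item[(c)] $(\sto,c)$;
\item[(d)] $h_c := a\,(\ret,c) - b\,(\sta,c)$;
\item[(e)] $(q,c) - (q^-,c) + u^cz_q$, where $u^cz_q$ is an upper tag.
\end{enumerate}
The tags in (b) are the lower tags. The elements (e) do not correspond to steps of the machine. Each upper tag occurs in exactly one of the listed elements, which is of type (e). Therefore an element of $M_{rn}$ without upper tags is a combination of elements of types (a)--(d).

Let $E$ be the free $B$-module on the configurations. Let $Z \subseteq E$ be the submodule spanned by the differences $P - P'$ for all steps $P \to P'$ and by the configurations $(\sto,c)$. This is the image of the span of (a), (b) and (c) when the lower tags are set to zero. Write $[c] = (\ret,c)$. Define a $B$-linear map $\pi : E \to \bigoplus_c B[c]$ by
$$\pi(P) = \begin{cases} [c] & \text{if the run from $P$ ends at $[c]$},\\ 0 & \text{if it ends in the state $\sto$ or is infinite}. \end{cases}$$
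Then $\pi(Z) = 0$, and $P - \pi(P) \in Z$ whenever the run from $P$ is finite. By Proposition \ref{machine},
\begin{equation} \label{relations}
\pi(h_c) = \begin{cases} a[c_i] - b[c_{i+1}] & \text{if $c = c_i$ with $i < \phi(n)-1$},\\ a[c] & \text{otherwise}, \end{cases}
\end{equation}
and $h_c - \pi(h_c) \in Z$ for all $c$. The elements $\pi(h_c)$ are linearly independent over $B$, because their matrix is $a$ times the identity modulo $b$.

We now consider the three kinds of monomials in turn.
\smallskip

{\bf Case 1}: $\mu$ is an upper tag.
\smallskip

By \eqref{order}, $\mu$ is the largest monomial of an element of type (e), in which it has coefficient one. Hence $\cc_\mu = B$.
\smallskip

{\bf Case 2}: $\mu$ is a lower tag.
\smallskip

Let $f \in M_{rn}$ involve only monomials $\le \mu$. By \eqref{order}, $f$ involves neither upper tags nor configurations. Write $f = f_0 + \sum_c \lambda_ch_c$, where $\lambda_c \in B$ and $f_0$ lies in the span $M'$ of the elements of types (a), (b) and (c). Setting the lower tags to zero gives $\sum_c \lambda_ch_c \in Z$. Hence $\sum_c \lambda_c\pi(h_c) = 0$, and all $\lambda_c$ vanish. So $f \in M'$, which shows that $\cc_\mu = \cc_\mu(M')$. Since $M'$ is generated by polynomials in $k[X]$, Lemma \ref{rules}(i) gives $\cc_\mu \in \{0,B\}$.
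\smallskip

{\bf Case 3}: $\mu$ is a configuration $P$.
\smallskip

By \eqref{order}, we may exclude the elements (e) and set the lower tags to zero. Thus $\cc_P = \cc_P(Z + H)$, where $H = \sum_c Bh_c$.

Assume first that the run from $P$ is infinite. If $P_1 \to P_2$ is a step, then the runs from $P_1$ and $P_2$ are both finite or both infinite. The configurations occurring in the $h_c$ have finite runs. Hence $Z+H$ is the direct sum of a part supported on configurations with finite runs and a part supported on configurations with infinite runs. The second part is generated by differences $P_1 - P_2$. By Lemma \ref{rules}, $\cc_P \in \{0,B\}$.

Next, assume that the run from $P$ is finite and that the state of $P$ is not $\ret$. Then $P - \pi(P) \in Z$, and $\pi(P)$ is either zero or smaller than $P$ because $w_\ret$ is the smallest of the $w_q$. Hence $\cc_P = B$.

It remains to treat $P = [c]$. The configurations smaller than $[c]$ are the $[c']$ with $c' < c$. Since $\pi$ vanishes on $Z$ and fixes all $[c']$, and since $\pi(H) \subseteq Z+H$, we get
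$$\cc_P = \Big\{g \in B \ \Big|\ g[c] \in \pi(H) + \sum_{c' < c}B[c']\Big\}.$$
If $c$ is none of $c_0,\ldots,c_{\phi(n)-1}$, then the only element in \eqref{relations} which involves $[c]$ is $a[c]$. Hence $\cc_P = (a)$.

Let $c = c_i$. Since $c_0 < \cdots < c_{\phi(n)-1}$, we see from \eqref{relations} that $g \in \cc_P$ if and only if there are $\lambda_0,\ldots,\lambda_{\phi(n)-1} \in B$ such that
$$g = a\lambda_i - b\lambda_{i-1} \qquad \text{and} \qquad a\lambda_j = b\lambda_{j-1} \quad \text{for } i < j < \phi(n),$$
where $\lambda_{-1} = 0$. As $a$ and $b$ are coprime, the equations on the right can be solved for $\lambda_{i+1},\ldots,\lambda_{\phi(n)-1}$ exactly when $a^{\phi(n)-1-i}$ divides $\lambda_i$. For $i > 0$ they place no condition on $\lambda_{i-1}$. Therefore $\cc_{\mu_0} = (a^{\phi(n)})$ and $\cc_{\mu_i} = (a^{\phi(n)-i},b)$ for $i > 0$. This completes the proof.
\end{proof}

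\begin{rem}
The variables $y_i$ and $z_q$ serve only to test for zero. The form $u_{j(q)}$ acts as $x_{j(q)}$ on $w_q$ but as $y_{j(q)}$ on $z_q$. For this reason the leading term of $u^c(w_q - w_{q^-} + z_q)$ depends on whether box $j(q)$ is empty in $c$. If $M$ were a submodule of $\bigoplus_q B[x_1,\ldots,x_s]w_q$, it would have a finite Gr\"obner basis, and its coefficient ideals would be generated in bounded degree.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Realization of admissible functions}

We can now prove the main result.

\begin{thm} \label{main}
Let $\phi(n)$ be an admissible function and $k$ a field. There exist a polynomial ring $R$ over $k$, an integer $r$ and a homogeneous ideal $I \subset R$, generated in degrees $r$ and $r+1$ and with $\dim R/I = 2$, such that for the lexicographic order and all $n \ge 1$, \par
{\rm (i)} $\reg \ini(I^n) = d(\ini(I^n)) = rn + \ph\phi(n)$, \par
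{\rm (ii)} $\depth R/\ini(I^n) = 1$ if $\phi(n) = 1$, and $\depth R/\ini(I^n) = 0$ otherwise.
\end{thm}

\begin{proof}
We use the notation of Section 3 and put $I = V_r \oplus R_{>r}$. The module $V_r$ is generated over $B$ by polynomials of degrees $r$ and $r+1$, and the ideal $R_{>r}$ is generated by monomials of degree $r+1$. The radical of $I$ is $(X)$, so $\dim R/I = 2$.

By Lemma \ref{hypotheses} and Proposition \ref{powers}, we have $I^n = V_{rn} \oplus R_{>rn}$. The coefficient ideals of $V_{rn}$ are listed in Proposition \ref{coefficients}. They are monomial ideals, so Lemma \ref{layer}(i) gives
$$\ini(I^n) = \bigoplus_\mu \cc_\mu\mu \oplus R_{>rn}.$$
Every $\cc_\mu$ is generated in degrees at most $\phi(n)$, and $R_{>rn}$ is generated in degree $rn+1$. The monomial $a^{\phi(n)}\mu_0$ is a minimal generator of $\ini(I^n)$, because $\cc_{\mu_0} = (a^{\phi(n)})$ and $\ini(I^n)$ is zero in weights less than $rn$. Hence $d(\ini(I^n)) = rn+\phi(n)$.

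We have $\reg B = 0$ and $\reg B/(a^j) = \reg B/(a^j,b) = j-1$ for $j \ge 1$. By Lemma \ref{layer}(ii), it follows that $\reg R/\ini(I^n) = rn+\phi(n)-1$. This proves (i).

The ring $B/\cc_{\mu_0}$ has depth one. A non-zero quotient $B/\cc_\mu$ of depth zero occurs only in Proposition \ref{coefficients}(ii), hence exactly when $\phi(n) \ge 2$. Now (ii) follows from Lemma \ref{layer}(iii).
\end{proof}

The generators of $I$ have coefficients $0$ and $\pm 1$ and do not depend on $k$. They can be written down from a counter machine for $\phi$ and a polynomial bound for its counters.

\begin{rem} \label{bound}
Let $I$ be any non-zero proper homogeneous ideal in a polynomial ring in $N$ variables, and put $\delta = n\,d(I)$. Dub\'e's bound \cite{Du} gives
$$d(\ini(I^n)) \le 2\big(\delta^2/2+\delta\big)^{2^{N-1}}$$
for every term order. By the Taylor resolution, $\reg \ini(I^n) \le N\,d(\ini(I^n))$. So both functions are bounded by a polynomial in $n$. Theorem \ref{main} with $\phi(n) = n^e$ shows that the degree of this polynomial cannot be bounded in terms of $\dim R/I$.
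\end{rem}

\begin{cor} \label{patterns}
Over every field, each of the following occurs for the sequence $\reg \ini(I^n)/n$ of some homogeneous ideal $I$: \par
{\rm (i)} it is bounded on the odd exponents and tends to infinity on the even ones; \par
{\rm (ii)} it is bounded and does not converge; \par
{\rm (iii)} its set of limit points is an interval $[r,\infty]$; \par
{\rm (iv)} it converges to an irrational number.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the sequence $r + \phi(n)/n$ occurs for every admissible $\phi$, with some integer $r$. The functions below are admissible by Example \ref{examples}.

For (i), let $\phi(n) = 1$ for odd $n$ and $\phi(n) = n^2$ for even $n$. For (ii), let $\phi(n) = 1$ for odd $n$ and $\phi(n) = n$ for even $n$. For (iii), let
$$\phi(n) = \Big\lceil \frac{(i+1)n}{j+1} \Big\rceil,$$
where $2^i$ and $3^j$ are the largest powers of $2$ and $3$ dividing $n$. Every pair $(i,j)$ occurs for infinitely many $n$. So every positive rational number is a limit point of $\phi(n)/n$, and the set of limit points is $[0,\infty]$. For (iv), let $\phi(n) = \lfloor \sqrt 2\, n \rfloor$.
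\end{proof}

The depth is just as irregular. By Example \ref{examples}(4) and Theorem \ref{main}(ii), there is an ideal $I$ such that $R/\ini(I^n)$ has positive depth exactly when $n$ is prime. In particular, $\depth R/\ini(I^n)$ need not be periodic for $n \gg 0$.

We return to the three questions of Herzog, Hoa and Trung. For the first two we quote the following result, in which $I^{(n)}$ denotes the $n$-th symbolic power and $\gr_\nn$ the associated graded ring with respect to $\nn$. It is used only in Corollary \ref{simultaneous}.

\begin{thm} \label{HoangTam} \cite[Theorem 1.2 and Corollary 1.4]{HoT}
Let $k$ be an algebraically closed field of characteristic $p > 0$, $p \neq 3$. There exist an ideal $I_1$ in a local $k$-algebra $(S,\nn)$, a homogeneous ideal $I_2$ in a polynomial ring in five variables over $k$, a constant $\gamma > 0$ and a sequence $n_j \to \infty$ with the following properties. If $n \ge 2$ is a power of $p$, then
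$$\reg \gr_\nn(S/I_1^n) \le 8n \qquad \text{and} \qquad \reg I_2^{(n)} \le 6n+1.$$
If $n = n_j$, then both regularities are at least $\gamma\, n\log n$.
\end{thm}

Hoang and Tam asked for the same oscillation for initial ideals. The next corollary provides it along the same two sequences, for a third ideal.

\begin{cor} \label{simultaneous}
In the situation of Theorem \ref{HoangTam}, there is a homogeneous ideal $I_3$ in a polynomial ring over $k$ such that the three sequences
$$\frac{\reg \gr_\nn(S/I_1^n)}{n}, \qquad \frac{\reg I_2^{(n)}}{n}, \qquad \frac{\reg \ini(I_3^n)}{n}$$
are bounded along the powers of $p$ and tend to infinity along $n_j$.
\end{cor}

\begin{proof}
Let $I_3$ be the ideal of Theorem \ref{main} for the function in Example \ref{examples}(3). Then $\reg \ini(I_3^n)$ equals $rn+1$ if $n$ is a power of $p$, and $rn+n^2$ otherwise. The bounds in Theorem \ref{HoangTam} show that $n_j$ is not a power of $p$ for $j \gg 0$.
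\end{proof}

Since our construction is effective, it also limits what can be computed.

\begin{cor} \label{undecidable}
Let $k$ be a prime field. There is no algorithm which, given generators of a homogeneous ideal $I$ in a polynomial ring over $k$ with the lexicographic order, decides whether $\reg \ini(I^n)/n$ is bounded. The same holds for deciding whether this sequence converges.
\end{cor}

\begin{proof}
It is undecidable whether a counter machine $\mathcal N$ halts when started with all counters zero \cite{Mi}. Given $\mathcal N$, put $\phi(n) = n^2$ if $n$ is even and $\mathcal N$ halts within $n$ steps, and $\phi(n) = 1$ otherwise. During its first $n$ steps the counters of $\mathcal N$ are at most $n$. Hence we can write down a counter machine for $\phi$ together with a polynomial bound for its counters, and from these the ideal $I$ of Theorem \ref{main}. If $\mathcal N$ does not halt, then $\reg \ini(I^n)/n$ converges to $r$. If $\mathcal N$ halts, this sequence is unbounded and has the limit point $r$.
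\end{proof}

The ideals in Theorem \ref{main} contain a power of $(X)$, and this is what confines the computation to a single weight. The method therefore says nothing about reduced schemes.

\begin{quest} \label{prime}
Does Theorem \ref{main}(i) hold with $I$ a prime ideal? In particular, is there a homogeneous prime ideal $I$ for which $\reg \ini(I^n)/n$ has finite lower limit and infinite upper limit?
\end{quest}

The choice of term order and coordinates also matters. Over an infinite field, the generic initial ideal of $I^n$ for the reverse lexicographic order has the same regularity as $I^n$ \cite{BS}, so its regularity is linear for $n \gg 0$. We do not know what happens in generic coordinates for the lexicographic order.

\begin{quest}
Can the regularity of the lexicographic generic initial ideal of $I^n$, divided by $n$, have two different limit points?
\end{quest}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

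\begin{thebibliography}{99}

\bibitem{BS}
D. Bayer and M. Stillman, {\em A criterion for detecting $m$-regularity}, Invent. Math. {\bf 87} (1987), 1--11.

\bibitem{CHT}
S. D. Cutkosky, J. Herzog and N. V. Trung, {\em Asymptotic behaviour of the Castelnuovo-Mumford regularity}, Compositio Math. {\bf 118} (1999), 243--261.

\bibitem{Du}
T. W. Dub\'e, {\em The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. {\bf 19} (1990), 750--773.

\bibitem{Ei}
D. Eisenbud, {\em Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{HNN}
H. T. H\`a, H. D. Nguyen and T. T. Nguyen, {\em Asymptotic regularity of graded families of ideals}, preprint, 2025.

\bibitem{HaT}
H. T. H\`a and T. N. Trung, {\em The regularity function of symbolic powers of homogeneous ideals}, preprint, 2026, arXiv:2612.09107.

\bibitem{HHT}
J. Herzog, L. T. Hoa and N. V. Trung, {\em Asymptotic linear bounds for the Castelnuovo-Mumford regularity}, Trans. Amer. Math. Soc. {\bf 354} (2002), 1793--1809.

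\bibitem{HoT}
L. T. Hoang and N. T. T. Tam, {\em On Castelnuovo-Mumford regularity of symbolic powers}, preprint, 2026, arXiv:2612.20514.

\bibitem{Ko}
V. Kodiyalam, {\em Asymptotic behaviour of Castelnuovo-Mumford regularity}, Proc. Amer. Math. Soc. {\bf 128} (2000), 407--411.

\bibitem{MM}
E. W. Mayr and A. R. Meyer, {\em The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. {\bf 46} (1982), 305--329.

\bibitem{Mi}
M. L. Minsky, {\em Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\end{thebibliography}

\end{document}
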